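\documentclass[11pt,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,paralist}

\newcommand{\ESO}{\mathsf{ESO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ack}{\ESO(\exists^*\forall\exists^*)}
\newcommand{\str}{\mathfrak{A}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\lab}[1]{\mathsf{#1}}
\newcommand{\In}{\mathit{In}}
\newcommand{\To}{\mathit{To}}
\newcommand{\Len}{\mathit{Len}}
\newcommand{\Ord}{\mathit{Ord}}

\begin{document}

\title{The Complexity of Existential Second-Order Logic with One Universal Quantifier over Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We first prove that, on countable structures of bounded degree, every existential second-order sentence with first-order prefix $\exists^*\forall\exists^*$ is equivalent to a monadic one. Hence the theorem of Eiter, Gottlob and Gurevich, by which these sentences define only regular sets of strings, extends to ranked trees, finite or infinite, and to $\omega$-words. Second, we prove that it does not extend to all trees: a fixed sentence with prefix $\forall\exists^*$ and relation variables of arity at most two defines an $\NP$-complete set of unlabelled undirected trees. Finally, we show, with no complexity assumption, that this set is not definable in monadic second-order logic. We do not determine the least number of existential quantifiers needed for hardness.
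\end{abstract}

\section{Introduction}

Existential second-order logic ($\ESO$) describes a property of structures by asserting that some relations satisfy a first-order condition. It owes its place in descriptive complexity to two facts: \begin{inparaenum}[(i)]
\item on finite structures it defines exactly the properties in $\NP$ \cite{Fagin}, and
\item when the relations are sets, it defines exactly the regular languages of strings and ranked trees \cite{Buchi60,TW}, and it can be evaluated in linear time on graphs of bounded treewidth \cite{Courcelle}.
\end{inparaenum}

The distance between these facts has prompted a classification of $\ESO$ sentences by their first-order quantifier prefix. Its most delicate case is the \emph{Ackermann prefix} $\exists^*\forall\exists^*$. Consider, for instance, the sentence
\[
\exists R\,\forall x\,\exists y~.~E(x,y)\wedge R(x,y)\wedge\neg R(y,x).
\]
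It asks every vertex of a graph to select an incident edge, so that no edge is selected twice. Here, as in every Ackermann sentence, each element inspects a bounded number of tuples, and it is free to choose them. One may therefore expect relations of large arity to be no more useful than sets.

Eiter, Gottlob and Gurevich \cite{EGG} confirmed this for finite strings. They proved that $\Ack$ and $\ESO(\exists^*\forall\forall)$ define only regular languages, and that every prefix not covered by these two classes can express an $\NP$-complete one. Prefix classes over arbitrary graphs were then classified by Gottlob, Kolaitis and Schwentick \cite{GKS} and by Tantau \cite{Tantau}. The extension of the string classification to trees and to infinite words is among the open problems listed by Eiter, Gottlob and Schwentick \cite{EGS02,EGS10}.

The known results do not decide the Ackermann case on trees. The hard Ackermann sentences of \cite{GKS} are monadic, so they are easy on trees. Unrestricted $\ESO$ is hard already on graphs of treedepth two \cite{DGGGW}, but this follows from Fagin's theorem, which needs several universal quantifiers. Shelah \cite{Shelah} proved that satisfiability is decidable for the Ackermann prefix with one unary function, such as the parent function of a tree, but this does not bound the cost of evaluating a sentence on a given tree.

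We settle the Ackermann case, as follows:
\begin{compactenum}
\item on structures of bounded degree, $\Ack$ translates effectively into monadic $\ESO$, so it is regular on ranked trees and on $\omega$-words, and
\item on arbitrary finite trees, $\ESO(\forall\exists^*)$ expresses an $\NP$-complete property that is not definable in monadic second-order logic ($\MSO$).
\end{compactenum}
Thus finite ranked trees have the same classification as strings, whereas unranked trees do not. Unless $\mathsf{P}=\NP$, the tractability of $\MSO$ on bounded treewidth does not extend to the Ackermann class, even at treewidth one.

Our proofs have parallels in the analysis of prenex separation logic by Echenim, Iosif and Peltier \cite{EIP}. They reduce a logic whose connectives quantify over heaps to a theory with one unary function and unary predicates. They control its models by relocating witnesses: when there are enough spare locations, it does not matter which ones are used. Their lower bound, adapted from \cite{BGG}, tells the children of a node apart by the subtrees below them, one level at a time. Both ideas have loose analogues here, for quantifiers over relations. For the first result we relocate all distant witnesses into a set of bounded size. For the second we build trees that leave no spare location, and in which each level gives addresses to the level above.

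The elimination of distant witnesses is also the goal of the proof for strings in \cite{EGG}, which rests on a theorem about hypergraphs. We use instead an iterated form of the sunflower argument of Erd\H{o}s and Rado \cite{ER}, together with the cyclic arrangement of witnesses in three groups known from two-variable logic \cite{GKV}.

\section{Preliminaries}

We write $[i,j]$ for the set of integers from $i$ to $j$, and $|X|$ for the cardinality of a set or the length of a word. The empty word is $\varepsilon$.

\subsection{Existential Second-Order Logic}

A signature $\sigma$ consists of finitely many relation symbols and constants. Equality is always available. A structure $\str$ has a non-empty, finite or countable universe $A$. For a set $\mathcal{Q}$ of first-order prefixes, $\ESO(\mathcal{Q})$ is the set of sentences $\exists\bar R\,Q~.~\varphi$, where $\bar R$ is a list of relation variables of positive arity, $Q\in\mathcal{Q}$ and $\varphi$ is quantifier-free. An $\ESO$ sentence is \emph{monadic} if all its relation variables are unary. The \emph{atomic type} of a $k$-tuple is the set of literals in $x_1,\ldots,x_k$ that it satisfies.

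In the \emph{Gaifman graph} of $\str$, two distinct elements are adjacent if they occur in a common tuple of some relation of $\str$. Degree and distance always refer to this graph, and never take $\bar R$ into account. We write $B_r(X)$ for the set of elements at distance at most $r$ from $X$. If the degree is at most $d$, then $|B_r(a)|\leq(d+1)^r$ for every $a\in A$.

\subsection{Strings and Trees}

A finite \emph{tree of rank $r$} has relations $S_1,\ldots,S_r$, where $S_i$ links a node to its $i$-th child, a unary predicate for each label of a finite alphabet, and constants for the root and the leftmost leaf. Strings are the trees of rank $1$. The labellings of the full infinite $r$-ary tree are represented in the same way, without the second constant, and for $r=1$ they are the $\omega$-words. In all these cases the $\MSO$-definable sets are the regular ones, and satisfiability of $\MSO$ is decidable \cite{Buchi60,Buchi62,Rabin,TW}. We need the following lower bound.

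\begin{lemma}[\cite{EGG}]\label{lem:egg}
Each of $\ESO(\forall\forall\forall)$, $\ESO(\forall\forall\exists)$ and $\ESO(\forall\exists\forall)$ contains a sentence that defines an $\NP$-complete set of strings.
\end{lemma}

A \emph{labelled tree} is a finite rooted tree of arbitrary degree, with a unary predicate for each label and a relation $E(x,y)$, meaning that $y$ is a child of $x$. Read backwards, $E$ is a heap with one selector in the sense of \cite{EIP}. A \emph{plain tree} is a finite, connected, acyclic, undirected graph, over the signature $\{E\}$.

We use two standard facts about $\MSO$ \cite{CE}. First, for each $q$, the labelled trees over a fixed alphabet fall into finitely many \emph{$q$-types}, such that replacing a subtree by one of the same $q$-type preserves all $\MSO$ sentences of quantifier rank at most $q$. Second, the inverse image of an $\MSO$-definable class under an $\MSO$ transduction is $\MSO$-definable.

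\section{The $\Ack$ Fragment is Monadic on Structures of Bounded Degree}

Throughout this section we fix a degree bound $d$ and a sentence
\[
\Phi=\exists\bar R\,\forall x_1\,\exists x_2\ldots\exists x_k~.~\varphi
\]
over a signature $\sigma$ without constants. Constants and leading existential quantifiers are dealt with in Theorem~\ref{thm:degree}.

\begin{definition}
A \emph{solution} in $\str$ is an interpretation of $\bar R$ together with a map $w:A\to A^k$ such that $w_1(a)=a$ and $(\str,\bar R)\models\varphi(w(a))$, for all $a\in A$. Let $W(a)$ be the set of entries of $w(a)$. The solution is \emph{$N$-local} if there is a set $K$ of at most $N$ elements such that $W(a)\subseteq B_k(a)\cup K$, for all $a\in A$.
\end{definition}

Clearly $\str\models\Phi$ iff there is a solution in $\str$.

\subsection{From Arbitrary to Local Solutions}

We begin with a combinatorial lemma that provides spare locations. Assume a finite set of \emph{colours}, each colour $\tau$ being equipped with a set $I_\tau\subseteq[1,k]$. A \emph{pattern} is a pair $(\tau,p)$, where $p$ is a partial map from $I_\tau$ to $A$. It is \emph{total} if $\dom(p)=I_\tau$. A total pattern $(\tau,t)$ \emph{extends} $(\tau,p)$ if $p\subseteq t$. Its \emph{petal} over $(\tau,p)$ is then the set $t(I_\tau\setminus\dom(p))$.

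\begin{lemma}\label{lem:cores}
From $k$, the number of colours and a computable function $g:\mathbb{N}\to\mathbb{N}$, one can compute a number $N_0$ with the following property. For every set $\mathcal{F}$ of total patterns, there is a set $\mathcal{C}$ of $n\leq N_0$ patterns such that:
\begin{compactenum}
\item every member of $\mathcal{F}$ extends a member of $\mathcal{C}$, and
\item every non-total member of $\mathcal{C}$ is extended by $g(n)$ members of $\mathcal{F}$ whose petals are pairwise disjoint.
\end{compactenum}
\end{lemma}
\begin{proof}
Start with the patterns $(\tau,\emptyset)$, one for each colour, so that Condition 1 holds. Suppose that $(\tau,p)\in\mathcal{C}$ violates Condition 2, with $n=|\mathcal{C}|$. Take a largest family of its extensions in $\mathcal{F}$ with pairwise disjoint petals, and let $H$ be the union of these petals. Then $|H|\leq k\,g(n)$, and $H$ meets the petal of every extension of $(\tau,p)$ in $\mathcal{F}$. Replace $(\tau,p)$ by the patterns $(\tau,p\cup\{i\mapsto a\})$, for $i\in I_\tau\setminus\dom(p)$ and $a\in H$. This preserves Condition 1. Repeat the step until Condition 2 holds.

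Let $n_j$ count the members of $\mathcal{C}$ with exactly $j$ undefined positions. A step lowers some $n_j$ with $j\geq1$ by one, raises $n_{j-1}$ by at most $k^2g(n)$, and changes no other count. Consider all sequences of vectors $(n_k,\ldots,n_0)$ that obey this rule and start from a vector whose sum is the number of colours. They decrease lexicographically, and each vector has finitely many successors. By K\"onig's lemma there are finitely many such sequences. Hence the process stops, and $N_0$ is obtained by listing them. \qed
\end{proof}

\begin{proposition}\label{prop:local}
From $\Phi$ and $d$ one can compute a number $N$ such that every model of $\Phi$ of degree at most $d$ has an $N$-local solution.
\end{proposition}
\begin{proof}
Let $(\bar R,w)$ be a solution in $\str$. Put $b=(d+1)^{4k}$ and $g(n)=4b^2k^2n+1$.

For $a\in A$, let $L(a)$ be the connected component of $a$ in the subgraph of the Gaifman graph induced by $W(a)$. It has diameter less than $k$, so $L(a)\subseteq B_k(a)$. Let $I(a)=\{i\mid w_i(a)\notin L(a)\}$. The colour $\tau(a)$ consists of $I(a)$ and the atomic type of $w(a)$ in $(\str,\bar R)$, and we set $I_{\tau(a)}=I(a)$. Apply Lemma~\ref{lem:cores} to the total patterns $(\tau(a),w(a)|_{I(a)})$, for $a\in A$. We obtain a set $\mathcal{C}$ of $n\leq N_0$ patterns. For each $a$, fix a member $\gamma(a)=(\tau(a),p_a)$ of $\mathcal{C}$ that the pattern of $a$ extends.

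Let $K_0$ be the set of elements that occur in $\mathcal{C}$, and let $K_1$ be the union of the sets $W(a)$ for $a\in B_k(K_0)$. Then $K_0\subseteq K_1$, $|K_0|\leq kn$ and $|K_1|\leq bk^2n$. Call $a$ \emph{fixed} if $a\in B_k(K_0)$ or $\gamma(a)$ is total, and \emph{mobile} otherwise. A fixed element satisfies $W(a)\subseteq B_k(a)\cup K_1$ and will keep its witnesses.

\smallskip\noindent\emph{Choosing spare locations.}
For each non-total $\gamma\in\mathcal{C}$, each $s\in[1,b]$ and each $e\in\mathbb{Z}/3\mathbb{Z}$, we choose an extension $t_{\gamma,s,e}$ of $\gamma$ in $\mathcal{F}$, and call $e$ the \emph{group} of its petal. We require the chosen petals to be at distance more than $4k$ from each other and from $K_1$. This can be done greedily. Indeed, the union $K$ of $K_1$ and the chosen petals never has more than $bk^2n+3bkn\leq4bk^2n$ elements. Thus $|B_{4k}(K)|<g(n)$, and one of $g(n)$ disjoint petals avoids $B_{4k}(K)$.

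Fix also a map $\chi:A\to[1,b]$ that gives different values to distinct elements at distance at most $2k$. It exists by greedy colouring.

\smallskip\noindent\emph{Relocating the witnesses.}
Let $a$ be mobile. At most one chosen petal lies within distance $2k$ of $a$. Put $e(a)=e+1$ if there is one and its group is $e$, and put $e(a)=0$ if there is none. Let $t_a=t_{\gamma(a),\chi(a),e(a)}$ and let $P(a)$ be its petal. By construction,
\begin{equation}\label{eq:far}
\dist(a,P(a))>2k,\qquad\text{hence}\qquad\dist(L(a),P(a))>k.
\end{equation}
Define $w'_i(a)=t_a(i)$ for $i\in I(a)$, and $w'_i(a)=w_i(a)$ otherwise. For fixed $a$, put $w'(a)=w(a)$ and $P(a)=\emptyset$. In both cases, the set $W'(a)$ of entries of $w'(a)$ is contained in $B_k(a)\cup K$.

The tuples $w(a)$ and $w'(a)$ have the same atomic type in $\str$. Outside $I(a)$ they coincide. On $I(a)$ they have the same type, because $t_a$ comes from an element of colour $\tau(a)$. Finally, no equality or $\sigma$-atom links a position of $I(a)$ to a position outside it. For $w(a)$ this holds by the definition of $L(a)$. For $w'(a)$ it follows from (\ref{eq:far}), since the entries given by $p_a$ have not moved. Let $\beta_a:W'(a)\to W(a)$ be the bijection that sends $w'_i(a)$ to $w_i(a)$.

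\smallskip\noindent\emph{Redefining the relations.}
For $R\in\bar R$ and a tuple $\bar u$ over $W'(a)$, say that $a$ \emph{requests} that $R'(\bar u)$ have the truth value of $R(\beta_a(\bar u))$. If all requests can be met, then $(\bar R',w')$ is a $g(N_0)$-local solution, and we are done.

If $\bar u$ avoids $P(a)$, then $\beta_a(\bar u)=\bar u$. If $a$ is mobile and $\bar u$ avoids $L(a)$, then $\bar u$ lies in the image of $t_a$, which has the same type as $w(a)|_{I(a)}$ in $(\str,\bar R)$. In both cases $a$ requests the old value $R(\bar u)$, and such requests agree with each other. The remaining tuples contain some $u\in L(a)$ and some $v\in P(a)$. It suffices to show that no $a'\neq a$ has both $u$ and $v$ in $W'(a')$.

Suppose that it does. Since $v\notin K_1$, we have $a'\notin B_k(K_0)$, hence $W'(a')\subseteq L(a')\cup P(a')\cup K_0$. Neither $u$ nor $v$ is in $K_0$, because $a$ is mobile and $K_0\subseteq K_1$. There are three cases.
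\begin{compactitem}
\item If $u,v\in L(a')$, then $\dist(u,v)<k$, contrary to (\ref{eq:far}).
\item If $v\in P(a')$, then $P(a')=P(a)$ and $\chi(a')=\chi(a)$. Thus $\dist(a,a')>2k$, so $u\notin L(a')$. By (\ref{eq:far}), $u\notin P(a')$ either, a contradiction.
\item If $v\in L(a')$ and $u\in P(a')$, then $P(a)$ is within distance $k$ of $a'$, and $P(a')$ is within distance $k$ of $a$. Thus $e(a')=e(a)+1$ and $e(a)=e(a')+1$, which is impossible modulo $3$. \qed
\end{compactitem}
\end{proof}

\subsection{Translating Local Solutions into Monadic Logic}

In a local solution, every witness can be named by a bounded amount of information. The relations $\bar R$ then need not be quantified at all.

\begin{proposition}\label{prop:monadic}
From $\Phi$, $d$ and $N\geq1$ one can compute a monadic $\ESO$ sentence that holds in a structure of degree at most $d$ iff this structure has an $N$-local solution.
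\end{proposition}
\begin{proof}
The sentence guesses elements $z_1,\ldots,z_N$ and a map $\chi$ as in the previous proof. It also guesses, for each element $a$, an atomic type $\theta(a)$ over $\sigma\cup\bar R$ that makes $\varphi$ true, and an \emph{address} for each $i\in[2,k]$. An address is either an index $j\in[1,N]$, which denotes $z_j$, or a value $s\in[1,b]$, which denotes the element of $B_k(a)$ with $\chi$-value $s$. There is at most one such element. Each $a$ has finitely many options, so unary predicates can record them. The addresses define a map $w$ with $w_1(a)=a$, and the relations $w_i(x)=y$ are first-order definable.

The sentence checks, in first-order logic, that $\chi$ has the required property and that:
\begin{compactenum}
\item every address denotes an element,
\item $w(a)$ satisfies the $\sigma$-literals and the equality literals of $\theta(a)$, and
\item for all $a,a'$ and $R\in\bar R$, no positive $R$-literal of $\theta(a)$ and negative $R$-literal of $\theta(a')$ receive the same arguments under $w(a)$ and $w(a')$.
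\end{compactenum}
An $N$-local solution provides such guesses. Conversely, given such guesses, we obtain an $N$-local solution by putting in $R$ exactly the tuples required by positive literals. \qed
\end{proof}

\begin{theorem}\label{thm:degree}
From a sentence of $\Ack$ and a number $d$, one can compute a monadic $\ESO$ sentence that is equivalent to it on all finite or countable structures of degree at most $d$.
\end{theorem}
\begin{proof}
For each constant or leading existential variable $z$, add a unary symbol $Z$ to the signature. Replace $z$ by a new innermost existential variable $y$, and add the conjunct $Z(y)$. This preserves the meaning when $Z=\{z\}$, and does not change the Gaifman graph. Apply Propositions~\ref{prop:local} and~\ref{prop:monadic}. In the result, replace each atom $Z(u)$ by $u=z$, and restore the leading first-order quantifiers after the set quantifiers. \qed
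\end{proof}

\begin{corollary}\label{cor:ranked}
Let $r\geq1$.
\begin{compactenum}
\item On finite trees of rank $r$, on $\omega$-words and on labellings of the infinite $r$-ary tree, $\Ack$ defines only regular sets, and its satisfiability problem is decidable.
\item On finite trees of rank $r$, $\ESO(Q)$ defines only regular sets if the prefix $Q$ has at most one universal quantifier or belongs to $\exists^*\forall\forall$. For every other prefix it defines an $\NP$-complete set.
\end{compactenum}
\end{corollary}
\begin{proof}
These structures have degree at most $r+1$, so Theorem~\ref{thm:degree} gives the first point, and the second one for prefixes with at most one universal quantifier.

The prefixes in $\exists^*\forall\forall$ are handled as in \cite{EGG}. View the existential variables as constants. The values of $\bar R$ on tuples with at most one element other than the constants can be stored in unary predicates. A tuple with exactly two such elements $a,a'$ is inspected only by the instances $\varphi(a,a')$ and $\varphi(a',a)$ of the matrix, and no other tuple is inspected. So it is enough to require, for each such pair, that some choice of these finitely many values satisfy both instances. This is a first-order condition.

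Every other prefix contains $\forall\forall\forall$, $\forall\forall\exists$ or $\forall\exists\forall$ as a subsequence, and Lemma~\ref{lem:egg} applies. \qed
\end{proof}

\section{The $\ESO(\forall\exists^*)$ Fragment is $\NP$-complete on Trees}

We reduce from graph $3$-colourability. The vertices will be children of the root, and each edge will be another child, which asks that two vertices have different colours. The difficulty is to make this child choose the right two witnesses, since a quantifier-free formula sees only a bounded part of the tree.

We force the choice by means of \emph{pointers}, which are rows of a binary relation where every entry but one has been forbidden. A node cannot forbid many entries, but its children can, if they have pointers of their own into a smaller set. The construction is thus recursive. Pointers into a set of about $M$ nodes give access to $M^2$ registers. These suffice to tell apart $2\log_2 M$ nodes one level higher, by forcing all their subsets to occur. Those few nodes then serve to address about $M^2$ nodes, one layer of a binary tree at a time.

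\subsection{Blocks and Programs}

For $h\geq0$, let $m_h=2^h$ and $M_h=2^{m_h}$, so that $M_{h+1}=M_h^2$. Let $U_h$ be the set of binary words of length less than $m_h$, and let $J_h=U_h\times U_h\times[1,4]$. The third component of an element of $J_h$ is its \emph{tag}. We have $|U_h|=M_h-1$ and
\[
|J_h|=4(M_h-1)^2\geq M_{h+1}.
\]
Hence, for $h\geq1$, we can fix an injection $X\mapsto\code{X}$ from the subsets of $[0,m_h-1]$ into $J_{h-1}$, and an injection $u\mapsto\code{u}$ from $U_h$ into $J_{h-1}$. Their ranges may overlap. We write $\last(u)$ for the last letter of $u$, with $\last(\varepsilon)=\varepsilon$.

An \emph{instruction} of level $h$ consists of a \emph{test} $\theta$ and three \emph{operands} $i_1,i_2,i_3\in J_h$. The tests form a fixed finite set of quantifier-free formulae, given below. Operands that we leave unspecified are arbitrary. A \emph{program} is a finite list of instructions of the same level.

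\begin{definition}\label{def:block}
For a program $\Pi$ of level $h$, the \emph{block} $T_h(\Pi)$ is a tree whose root has the following children:
\begin{compactitem}
\item a \emph{name} $\nu_l$ for each $l\in[0,m_h-1]$, labelled $\lab{Name}$,
\item a \emph{cell} $\zeta_u$ for each $u\in U_h$, labelled $\lab{Cell}_{\last(u)}$,
\item a \emph{register} $\eta_i$ for each $i\in J_h$, labelled $\lab{Reg}_c$, where $c$ is the tag of $i$,
\item a \emph{port} for each instruction $(\theta;i_1,i_2,i_3)$ of $\Pi$, labelled $\lab{Port}_{\theta,\bar c}$, where $\bar c=(c_1,c_2,c_3)$ lists the tags of the operands.
\end{compactitem}
The cells, registers and ports are the \emph{agents} of the block. Each agent $a$ has six \emph{targets} $t_1(a),\ldots,t_6(a)\in U_h$, which equal $\varepsilon$ except as follows:
\begin{compactitem}
\item for a cell $\zeta_u$ with $u\neq\varepsilon$, $t_1$ is $u$ without its last letter,
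\item for a register $\eta_{(u,v,c)}$, we have $t_1=u$ and $t_2=v$,
\item for a port, $t_{2s-1}$ and $t_{2s}$ are the first two components of $i_s$, for $s\in[1,3]$.
\end{compactitem}
Names are leaves, and so are the agents if $h=0$. If $h\geq1$, each agent $a$ is the root of a block $T_{h-1}(\Pi_a)$, where $\Pi_a$ is the program of Definition~\ref{def:program}. The root of the whole tree is labelled $\lab{Root}$.
\end{definition}

The alphabet is finite and does not depend on $h$. In particular, targets are not part of the labels. Let $\lab{Cell}(v)$ abbreviate $\lab{Cell}_\varepsilon(v)\vee\lab{Cell}_0(v)\vee\lab{Cell}_1(v)$. Our sentence quantifies over binary relations $P_1,\ldots,P_6,\In,\To,\Len,\Ord$ and unary relations $C_1,C_2$, listed together as $\bar R$:
\[
\Theta=\exists\bar R\;\forall x\;\exists p,g,q_1,\ldots,q_6,r_1,r_2,r_3,n,n',w,z~.~
\bigwedge_{\theta,\bar c}\bigl(\lab{Port}_{\theta,\bar c}(x)\rightarrow\lab{fetch}_{\bar c}\wedge\theta\bigr).
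\]
The formula $\lab{fetch}_{\bar c}$ looks up the operands of $x$ among its siblings:
\begin{align*}
\lab{fetch}_{\bar c}={}&E(p,x)\wedge\bigwedge_{j=1}^6\bigl(E(p,q_j)\wedge\lab{Cell}(q_j)\wedge P_j(x,q_j)\bigr)\\
&\wedge\bigwedge_{s=1}^3\bigl(E(p,r_s)\wedge\lab{Reg}_{c_s}(r_s)\wedge P_1(r_s,q_{2s-1})\wedge P_2(r_s,q_{2s})\bigr).
\end{align*}

The tests in $\Pi_a$ concern the siblings of $a$, which is the parent $p$ of the port. They use the following abbreviations, where $e\in\{0,1\}$:
\begin{align*}
\lab{up}(v)&=E(g,p)\wedge E(g,v),\\
\lab{name}(v)&=\lab{up}(v)\wedge\lab{Name}(v),\\
\lab{find}_\varepsilon&=\lab{up}(z)\wedge\lab{Cell}_\varepsilon(z),\\
\lab{find}_e&=\lab{name}(n)\wedge\In(r_1,n)\\
&\quad\wedge\lab{up}(w)\wedge\lab{Cell}(w)\wedge\Len(w,n)\wedge\To(r_2,w)\\
&\quad\wedge\lab{up}(z)\wedge\lab{Cell}_e(z)\wedge P_1(z,w).
\end{align*}
For a word $v=v'e$ in $U_h$, let $\mathrm{op}(v)$ be the pair of operands $\code{\{|v'|\}},\code{v'}$. Let $\mathrm{op}(\varepsilon)$ be any pair. With these operands, $\lab{find}_{\last(v)}$ is meant to reach the name of $|v'|$, then the cell $\zeta_{v'}$, and then the cell $\zeta_v$.

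\begin{definition}\label{def:program}
Let $a$ be an agent of a block of level $h\geq1$, and let $m=m_h$. The program $\Pi_a$, of level $h-1$, consists of the following instructions.
\begin{compactenum}[(I1)]
\item For all $X,X'\subseteq[0,m-1]$ with $X\not\subseteq X'$: operands $\code{X},\code{X'}$ and test
\[\lab{name}(n)\wedge\In(r_1,n)\wedge\neg\In(r_2,n).\]
\item For all $0\leq l<l'<m$: operands $\code{\{l\}},\code{\{l'\}}$ and test
\[\lab{name}(n)\wedge\lab{name}(n')\wedge\In(r_1,n)\wedge\In(r_2,n')\wedge\Ord(n,n')\wedge\neg\Ord(n',n).\]
\item If $a$ is a cell $\zeta_u$, for all $l\in[0,m-1]$ with $l\neq|u|$: operand $\code{\{l\}}$ and test
\[\lab{name}(n)\wedge\In(r_1,n)\wedge\neg\Len(p,n).\]
\item For all distinct $u,v\in U_h$: operands $\mathrm{op}(v),\code{u}$ and test
\[\lab{find}_{\last(v)}\wedge\neg\To(r_3,z).\]
\item For all $j\in[1,6]$ and $v\in U_h$ with $v\neq t_j(a)$: operands $\mathrm{op}(v)$ and test
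\[\lab{find}_{\last(v)}\wedge\neg P_j(p,z).\]
\end{compactenum}
\end{definition}

There is one more test, $\lab{diff}$, used only in the outermost block. It says that $r_1$ and $r_2$ each belong to $C_1\cup C_2$, and that they disagree on $C_1$ or on $C_2$. We regard the three ways of belonging to $C_1\cup C_2$ as three colours.

\subsection{From Programs to Pointers}

In this subsection, fix a tree $T_H(\Pi)$ and relations $\bar R$ that satisfy the first-order part of $\Theta$ on it. A block of this tree is \emph{wired} if $P_j(a,\zeta_v)$ implies $v=t_j(a)$, for all its agents $a$, all its cells $\zeta_v$ and all $j\in[1,6]$.

\begin{proposition}\label{prop:fetch}
Let $x$ be the port of an instruction $(\theta;i_1,i_2,i_3)$ in a wired block. Then $\theta$ holds for some values of its variables in which $p$ is the root of the block and $r_s=\eta_{i_s}$, for $s\in[1,3]$.
\end{proposition}
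\begin{proof}
Take witnesses for $x$. By $\lab{fetch}_{\bar c}$, the node $p$ is the parent of $x$, and $q_j=\zeta_{t_j(x)}$ because the block is wired. For the same reason, $r_s$ is a register whose first two targets are $t_{2s-1}(x)$ and $t_{2s}(x)$. Its tag is $c_s$, so it is $\eta_{i_s}$. \qed
\end{proof}

\begin{proposition}\label{prop:subsets}
Let $Y$ and $Y'$ be finite sets of the same size, and let $f:2^Y\to2^{Y'}$ be such that $f(X)\subseteq f(X')$ implies $X\subseteq X'$. Then there is a bijection $\pi:Y\to Y'$ with $f(\{l\})=\{\pi(l)\}$, for all $l\in Y$.
\end{proposition}
\begin{proof}
The map $f$ is injective, hence bijective, and $f^{-1}$ preserves strict inclusion. Every subset of $Y'$ lies on a chain of $|Y'|+1$ sets, and $f^{-1}$ sends this chain to a chain of the same length. So $f^{-1}$ preserves cardinality, and $f$ restricts to a bijection between the singletons. \qed
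\end{proof}

\begin{lemma}\label{lem:wired}
Every block is wired.
\end{lemma}
\begin{proof}
The proof is by induction on the level $h$. If $h=0$, the only cell is $\zeta_\varepsilon$ and all targets are $\varepsilon$.

Consider a block of level $h\geq1$, with root $\rho$, and let $m=m_h$. Below, names, cells and agents are those of this block. For an agent $a$, let $\eta^a_i$ denote the registers of the block rooted at $a$. That block is wired by the induction hypothesis. By Proposition~\ref{prop:fetch}, each test of $\Pi_a$ is satisfied with $p=a$ and with the registers given by its operands. All these tests contain $E(g,p)$, so $g=\rho$.

\smallskip\noindent\emph{The agents agree on the names.}
For $X\subseteq[0,m-1]$, let $f_a(X)$ be the set of names $\nu$ such that $\In(\eta^a_{\code{X}},\nu)$. By (I1), $X\not\subseteq X'$ implies $f_a(X)\not\subseteq f_a(X')$. There are exactly $m$ names, so Proposition~\ref{prop:subsets} gives a bijection $\pi_a$ from $[0,m-1]$ to the names, with $f_a(\{l\})=\{\pi_a(l)\}$. By (I2), for $l\neq l'$, $\Ord(\pi_a(l),\pi_a(l'))$ holds iff $l<l'$. Thus $\Ord$ determines $\pi_a$, which is the same bijection $\pi$ for all agents. Instruction (I3) now yields
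\begin{equation}\label{eq:len}
\Len(\zeta_u,\pi(l))\ \text{ implies }\ l=|u|.
\end{equation}

\noindent\emph{The agents find the cells.}
We claim the following, for every $v\in U_h$ and every agent $a$. If $\lab{find}_{\last(v)}$ holds with $p=a$ and with $r_1,r_2$ the registers of $a$ given by $\mathrm{op}(v)$, then $z=\zeta_v$. We argue by induction on $|v|$, for all agents at once. The case $v=\varepsilon$ is clear, as only one cell is labelled $\lab{Cell}_\varepsilon$.

Let $v=v'e$. Since $r_1=\eta^a_{\code{\{|v'|\}}}$, we have $n=\pi(|v'|)$. By (\ref{eq:len}), $w$ is a cell $\zeta_u$ with $|u|=|v'|$. Suppose that $u\neq v'$. Then $\Pi_a$ contains the instruction (I4) with operands $\mathrm{op}(u),\code{v'}$. By the claim for $u$, this instruction gives $\neg\To(\eta^a_{\code{v'}},\zeta_u)$, which contradicts $\To(r_2,w)$. Hence $w=\zeta_{v'}$.

Next, $z$ is a cell $a'=\zeta_{v''}$ with $\last(v'')=e$ and $P_1(a',\zeta_{v'})$. Suppose that $t_1(a')\neq v'$. Then $\Pi_{a'}$ contains the instruction (I5) for $j=1$ and the word $v'$. By the claim for $v'$ and the agent $a'$, this instruction gives $\neg P_1(a',\zeta_{v'})$, a contradiction. Hence $v''=v'e=v$, which proves the claim.

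\smallskip
By the claim, the instructions (I5) give $\neg P_j(a,\zeta_v)$ for all agents $a$ and all $v\neq t_j(a)$. So the block is wired. \qed
\end{proof}

\subsection{Translating $3$-Colourability into Trees}

Let $G$ be a loopless multigraph whose vertices belong to $J_H$. Let $\Pi_G$ be the program with one instruction for each edge $\{i,i'\}$, having test $\lab{diff}$ and operands $i,i'$.

\begin{lemma}\label{lem:reduction}
$T_H(\Pi_G)\models\Theta$ iff $G$ is $3$-colourable.
\end{lemma}
\begin{proof}
Assume that $T_H(\Pi_G)\models\Theta$. By Lemma~\ref{lem:wired} and Proposition~\ref{prop:fetch}, for every edge $\{i,i'\}$ the registers $\eta_i$ and $\eta_{i'}$ of the outermost block receive two different colours. So $G$ is $3$-colourable.

Conversely, use a $3$-colouring of $G$ to define $C_1$ and $C_2$ on these registers. In every block, let
\[
P_j(a,\zeta_v)\Leftrightarrow v=t_j(a),\qquad
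\Len(\zeta_u,\nu_l)\Leftrightarrow l=|u|,\qquad
\Ord(\nu_l,\nu_{l'})\Leftrightarrow l<l'.
\]
If the block has positive level, let also, for each of its agents $a$,
\[
\In(\eta^a_{\code{X}},\nu_l)\Leftrightarrow l\in X,\qquad
\To(\eta^a_{\code{u}},\zeta_v)\Leftrightarrow u=v.
\]
No other pair belongs to these relations. Every port $x$ satisfies $\lab{fetch}_{\bar c}$ with $p$ its parent, $q_j=\zeta_{t_j(x)}$ and $r_s=\eta_{i_s}$. The tests $\lab{diff}$ then hold. For the other tests, let $g$ be the parent of $p$. In (I1) take $n=\nu_l$ for some $l\in X\setminus X'$. In (I2) take $n=\nu_l$ and $n'=\nu_{l'}$, and in (I3) take $n=\nu_l$. In (I4) and (I5) take $z=\zeta_v$ and, if $v=v'e$, take $n=\nu_{|v'|}$ and $w=\zeta_{v'}$. \qed
\end{proof}

\begin{proposition}\label{prop:size}
Given a graph $G$ with $N\geq2$ vertices, one can compute in polynomial time a number $H=O(\log\log N)$, an identification of the vertices with elements of $J_H$, and the tree $T_H(\Pi_G)$.
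\end{proposition}
\begin{proof}
Let $H$ be least such that $N\leq M_{H+1}$. Then $N\leq|J_H|$ and $M_H\leq N$. The program of an agent of level $h+1$ has at most $10M_{h+1}^2=10M_h^4$ instructions, and $\Pi_G$ has at most $N^2\leq M_H^4$. So the root of a block of level $h$ has at most $m_h+M_h+4M_h^2+10M_h^4\leq16M_h^4$ children. The tree has height $H+1$, and its number of leaves is at most
\[
\prod_{h=0}^H16M_h^4\ \leq\ 16^{H+1}M_H^8\ \leq\ 16M_H^{12}\ \leq\ 16N^{12}.
\]
It can be built top-down from Definitions~\ref{def:block} and~\ref{def:program}. \qed
\end{proof}

It remains to remove the labels and the orientation. Some care is needed, since an existential condition cannot bound the degree of a node from above.

\begin{lemma}\label{lem:plain}
There are a sentence $\Theta^\circ$ of $\ESO(\forall\exists^{18})$ over $\{E\}$, with relation variables of arity at most two, and a map $T\mapsto T^\circ$ from labelled trees with at least two nodes to plain trees, such that $T\models\Theta$ iff $T^\circ\models\Theta^\circ$. The map is a linear-time $\MSO$ transduction and increases the diameter by at most a constant.
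\end{lemma}
\begin{proof}
Assign a distinct positive even number to each pair made of a label and a residue modulo $3$. Let $\ell$ be the largest of these numbers. For a node $v$, let $\kappa(v)$ be the number assigned to its label and its depth modulo $3$. To obtain $T^\circ$, forget the labels and the orientation, and attach to each node $v$ two new paths with $\kappa(v)$ edges each. This map has the stated properties. The original nodes have degree at least three, and the new ones have degree at most two.

The sentence $\Theta^\circ$ guesses $\bar R$ and sets $O,D_0,\ldots,D_\ell$. It requires that every $x$ belong to exactly one $D_i$, and that:
\begin{compactenum}
\item if $x\notin O$ and $x\in D_0$, then $x$ has a neighbour in $D_1$,
\item if $x\notin O$ and $x\in D_i$ with $i\geq1$, then $i<\ell$ and $x$ has neighbours in $D_{i-1}$ and in $D_{i+1}$,
\item if $x\in O$, then $x$ has three distinct neighbours, and it has fifteen witnesses in $O$ that satisfy the matrix of $\Theta$.
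\end{compactenum}
In the last condition, the label and the depth modulo $3$ of a node are decoded from the set $D_i$ that contains it. The child relation is read as adjacency together with an increase of the depth by $1$ modulo $3$. Three additional existential variables suffice.

If $T\models\Theta$, let $O$ be the set of original nodes, and put the node at distance $i$ from the free end of an attached path in $D_i$. This gives $T^\circ\models\Theta^\circ$.

Conversely, we show that this choice of $O,D_0,\ldots,D_\ell$ is forced. By Condition 3, no new node is in $O$. By Condition 2, every leaf is in $D_0$. By Conditions 1 and 2 and induction along an attached path, the node at distance $i$ from its free end is in $D_i$. In particular, each original node $v$ is in $D_{\kappa(v)}$. Its neighbours lie in $D_{\kappa(v)-1}$ or in sets of even index, so none lies in $D_{\kappa(v)+1}$. Hence $v\in O$, by Condition 2. Condition 3 now gives $T\models\Theta$. \qed
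\end{proof}

\begin{theorem}\label{thm:np}
There is a sentence of $\ESO(\forall\exists^{18})$, with relation variables of arity at most two, whose model checking problem is $\NP$-complete on plain trees. This holds already for trees with $n$ nodes and diameter $O(\log\log n)$. On labelled trees, the prefix $\forall\exists^{15}$ suffices.
\end{theorem}
\begin{proof}
Membership in $\NP$ holds for every $\ESO$ sentence. Hardness of $\Theta$ and $\Theta^\circ$ follows from Lemma~\ref{lem:reduction}, Proposition~\ref{prop:size} and Lemma~\ref{lem:plain}. The trees have diameter $O(H+1)$ and at least $M_H=2^{2^H}$ nodes. \qed
\end{proof}

Unless $\mathsf{P}=\NP$, the arity cannot be lowered, because monadic sentences can be evaluated on trees in linear time.

\section{The $\ESO(\forall\exists^*)$ Fragment is not Monadic on Trees}

Theorem~\ref{thm:np} separates $\ESO(\forall\exists^*)$ from $\MSO$ on trees if $\mathsf{P}\neq\NP$. The same construction gives the separation outright, because a monadic sentence cannot tell enough ports apart.

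\begin{theorem}\label{thm:notmso}
No $\MSO$ sentence is equivalent to $\Theta$ on labelled trees, and none is equivalent to $\Theta^\circ$ on plain trees.
\end{theorem}
\begin{proof}
Suppose that $\Psi$ is an $\MSO$ sentence of quantifier rank $q$ that agrees with $\Theta$ on all labelled trees with at least two nodes. For each $H$ and each pair $\{i,i'\}$ of distinct elements of $J_H$, fix an instruction with test $\lab{diff}$ and operands $i,i'$. The subtree rooted at its port depends only on $H$ and on this instruction. Colour the pair by the $q$-type of this subtree.

The number of colours does not depend on $H$. By Ramsey's theorem, for large $H$ there are four elements of $J_H$ whose six pairs have the same colour. Let $G$ be the complete graph on these elements, and let $G'$ consist of six copies of one of its edges. The tree $T_H(\Pi_{G'})$ is obtained from $T_H(\Pi_G)$ by replacing subtrees with subtrees of the same $q$-type, so $\Psi$ does not distinguish them. However, $G'$ is $3$-colourable and $G$ is not, which contradicts Lemma~\ref{lem:reduction}.

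Finally, an $\MSO$ sentence equivalent to $\Theta^\circ$ on plain trees would yield such a sentence $\Psi$, through the transduction of Lemma~\ref{lem:plain}. \qed
\end{proof}

\section{Conclusion}

The Ackermann fragment of $\ESO$ is monadic on every class of structures of bounded degree, hence regular on ranked trees and on infinite words. On arbitrary trees it is $\NP$-complete and not monadic. This answers, for that fragment, the questions of \cite{EGS02,EGS10} about trees and infinite words, and it completes the classification of regular prefix classes over finite ranked trees. Over unranked trees, we do not know the least $j$ for which $\ESO(\forall\exists^j)$ is $\NP$-hard. We have not tried to optimise the values in Theorem~\ref{thm:np}.

\end{document}
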